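\documentclass[a4paper,10pt]{article}

\title{SUBMONOID MEMBERSHIP IS DECIDABLE FOR SOL GROUPS AND UNDECIDABLE FOR SOME ANOSOV TORUS BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a virtually polycyclic group of Hirsch length at most $3$, for example the fundamental group of a closed Sol $3$-manifold. Then the submonoid membership problem for $G$ is decidable. The same holds for $\Z^d\rtimes_A\Z$, where $A$ ranges over a class of irreducible matrices of unbounded size. For suitable hyperbolic matrices $A$, submonoid membership is undecidable when $d=16$, and rational subset membership is undecidable when $d=4$.
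\end{abstract}

\section{Introduction}
\label{se:intro}

This paper is about the submonoid membership problem: given elements $g,g_1,\dots,g_n$ of a group, decide whether $g$ lies in the monoid generated by $g_1,\dots,g_n$. We study it for the groups $\Z^d\rtimes_A\Z$, the fundamental groups of torus bundles over the circle. We prove that it is decidable for $d=2$, and for all finite extensions of these groups. This settles the problem for closed $3$-manifolds with Sol geometry, and for polycyclic groups of Hirsch length at most $3$. The algorithm also covers hyperbolic $3\times3$ matrices with a non-real eigenvalue and companion matrices of Salem numbers. (A matrix is {\it hyperbolic} if it has no eigenvalue of modulus $1$.) To our knowledge, decidability was not known for any polycyclic group that is not virtually nilpotent. We also show that hyperbolicity alone does not give decidability.

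The starting point is an idea from Roman'kov's paper \cite{R1}, where the results are attributed to joint work with Bazhenova. To study a rational set in $\Z^d\rtimes\Z$, one intersects it with $\Z^d$, pumps to get a progression $a+mq$, conjugates by a power of the stable letter, and divides by $m$. In \cite{R1} the limit is an invariant ray, and the group turns out to be virtually abelian. Applied to all closed paths of an automaton, the same procedure gives an invariant convex cone. Under our hypotheses there are only a few such cones, and each leads to an algorithm.

A survey of membership problems in groups is \cite{L}.

Subgroup membership is decidable in polycyclic groups \cite{Mal} and in $3$-manifold groups \cite{FW}. Submonoid membership is undecidable in large direct powers of the Heisenberg group \cite{R2} and in many $3$-manifold groups; Foniqi and Gray \cite{FG} discuss the question for $3$-manifolds. It is decidable in the Heisenberg group \cite{COSW}. Even rational subset membership is decidable there \cite{B}, and also in the groups $BS(1,q)$ \cite{CCZ}. The work closest to ours is \cite{CCZ} and that of Dong. He solved the identity problem in $\Z^2\rtimes SL_2(\Z)$, leaving membership open \cite{D1}. He also showed how to decide whether a finitely generated subsemigroup of a metabelian group is a group \cite{D2}, using positivity at real points. Our main task is to handle the submonoids that are not groups.

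We do not settle submonoid membership for hyperbolic $3\times3$ matrices with three real eigenvalues, nor rational subset membership for Sol groups.

\section{Preliminaries}
\label{se:prelim}

An {\it automaton} over a group $G$ is a finite directed graph whose edges are labelled by elements of $G$. The label of a path is the product of the labels of its edges. Paths may be empty and may repeat edges. The {\it rational subset membership problem} asks whether a given element is the label of a path in a given automaton from a given initial vertex to one of the given terminal vertices.

\begin{definition}
The {\it path problem} for $G$ is the following. Given a strongly connected automaton over $G$, vertices $p_0,q_0$ and an element $g\in G$, decide whether some path from $p_0$ to $q_0$ has label $g$.
\end{definition}

\begin{lemma}
\label{le:index}
Let $G_0$ have finite index in a finitely generated group $G$. If the path problem for $G_0$ is decidable, then so is the submonoid membership problem for $G$.
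\end{lemma}

\begin{proof}
Fix a right transversal of $G_0$ containing $1$. Let $M$ be the monoid generated by $g_1,\dots,g_n$. As vertices take the representatives of the cosets $G_0m$ with $m\in M$. If $G_0rg_i=G_0r'$, draw an edge from $r$ to $r'$ with label $rg_ir'^{-1}\in G_0$. This automaton is strongly connected, because $M$ acts on the finitely many cosets by permutations. An element $g\in G_0r$ lies in $M$ if and only if $r$ is a vertex and $gr^{-1}$ labels a path from $1$ to $r$.
\end{proof}

We will use three classical algorithms.

\begin{lemma}[Parikh \cite{P}]
\label{le:parikh}
In an automaton over $\Z^d$, the labels of the paths between two given vertices form an effectively computable semilinear set. So one can decide membership in such a set, and whether two such sets meet.
\end{lemma}

\begin{lemma}[see \cite{HU}]
\label{le:counter}
Given an automaton over $\Z$ with labels in $\{0,\pm1\}$ and vertices $p,q$, one can decide whether there is a path from $p$ to $q$ with label $0$ all of whose initial segments have nonnegative labels.
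\end{lemma}

This is a case of the emptiness problem for the intersection of a context-free language with a regular one.

\begin{lemma}[Mal'cev \cite{Mal}]
\label{le:malcev}
In a polycyclic group one can decide whether a given element lies in the subgroup generated by a given finite set.
\end{lemma}

The last lemma is a form of a well-known fact about submonoids of lattices; compare \cite{Kh}.

\begin{lemma}
\label{le:lattice}
Let $L$ be a lattice in $\R^d$, let $N$ be a submonoid that generates $L$ as a group, and let $C$ be the closed convex cone spanned by $N$.
\begin{enumerate}
\item If $C=\R^d$, then $N=L$.
\item If $x_j\in L$, $t_j\to+\infty$, and $x_j/t_j$ tends to an interior point of $C$, then $x_j\in N$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be an interior point of $C$. A convex set has the same interior as its closure. So $z$ is interior to the cone $C_0$ spanned by finitely many $u_1,\dots,u_m\in N$, and we may assume that these generate $L$. Each point of $L\cap C_0$ is a nonnegative integer combination of the $u_i$ plus a point of the finite set $L\cap\sum_i[0,1]u_i$. The points of this finite set are integer combinations of the $u_i$. Hence
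$$u+(L\cap C_0)\subseteq N$$
for a large multiple $u$ of $u_1+\dots+u_m$. For the first claim take $z=0$, so that $C_0=\R^d$. For the second take $z=\lim x_j/t_j$, so that $x_j-u\in C_0$ for large $j$.
\end{proof}

\section{Irreducible matrices}
\label{se:main}

This section is devoted to the main result.

\begin{theorem}
\label{th:main}
Let $d\ge2$, and let $A\in GL_d(\Z)$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] for every $n\ge1$ the characteristic polynomial of $A^n$ is irreducible over $\Q$;
\item[(b)] each real eigenvalue of $A$ is either strictly larger in modulus than all other eigenvalues, or strictly smaller in modulus than all of them.
\end{enumerate}
If $G$ contains $\Z^d\rtimes_A\Z$ as a subgroup of finite index, then the submonoid membership problem for $G$ is decidable.
\end{theorem}

By Lemma \ref{le:index} it is enough to solve the path problem for $\Z^d\rtimes_A\Z$. We first restate that problem and prove four lemmas.

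By (a), $K=\Q[A]$ is a field of degree $d$. We write $\lambda$ for $A$ regarded as an element of $K$. The eigenvalues of $A$ are the numbers $\tau(\lambda)$, where $\tau$ runs over the embeddings $K\to\mathbb{C}$. We have $\Q(\lambda^k)=K$ for all $k\ge1$, so $\tau(\lambda^k)$ is real only if $\tau$ is real. Thus $A^2$ also satisfies (a) and (b). After passing to a subgroup of index $2$, we may assume that the real eigenvalues are positive. By (b), $K$ has at most two real embeddings.

Identify $\Q^d$ with $K$ so that $A$ acts as multiplication by $\lambda$. Then $\Z^d$ becomes a lattice $I$ in $K_\R=K\otimes\R$. The group consists of the pairs $(b,h)\in I\times\Z$, with
$$(b,h)(b',h')=(b+\lambda^hb',\,h+h').$$
We call $h$ the {\it height}, and identify $b\in I$ with $(b,0)$.

Let an instance be given by an automaton $\Gamma$ with vertex set $Q$, vertices $p_0,q_0$ and an element $(y,h)$. Write $(b_e,h_e)$ for the label of an edge $e$. After subdividing edges we may assume that $h_e\in\{0,\pm1\}$.

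Define a graph $\widetilde\Gamma$ on $Q\times\Z$, where $(p,n)$ has height $n$. For each edge $e:p\to q$ of $\Gamma$ and each $n$, it has an edge $(p,n)\to(q,n+h_e)$ of {\it value} $\lambda^nb_e$. The value $\val(\pi)$ of a path is the sum of the values of its edges. The shift $(p,n)\mapsto(p,n+1)$ is an automorphism of $\widetilde\Gamma$ that multiplies values by $\lambda$. Put
$$s=(p_0,0),\qquad f=(q_0,h).$$
A {\it solution} is a path from $s$ to $f$ of value $y$. We must decide whether one exists.

Suppose that no cycle of $\Gamma$ has negative height. Then every path in $\Gamma$ has height at least $-|Q|$, so a solution stays between the heights $-|Q|$ and $h+|Q|$. Lemma \ref{le:parikh} applies to this finite part of $\widetilde\Gamma$. The case where no cycle has positive height is symmetric.

From now on we assume that there are cycles of both signs. The heights of the closed paths at a vertex $p$ of $\Gamma$ form a submonoid of $\Z$ with elements of both signs, hence a subgroup $k\Z$ with $k>0$. By strong connectivity $k$ does not depend on $p$. Fix closed paths $\omega_p^+$ and $\omega_p^-$ at $p$, of heights $k$ and $-k$.

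It follows that every path in $\widetilde\Gamma$ extends to a closed one, so the components of $\widetilde\Gamma$ are strongly connected. Let $X$ be the component of $s$. It is invariant under the shift by $k$. By Lemma \ref{le:parikh} we can test whether $f\in X$. If not, there is no solution. So we assume that $f\in X$ and find a path $\pi_0$ from $s$ to $f$.

For $v\in X$, let $N_v\subseteq I$ be the monoid of values of the closed paths at $v$. Let $L$ be the group that it generates, and let $C\subseteq K_\R$ be the closed convex cone that it spans.

\begin{lemma}
\label{le:invariant}
The group $L$ and the cone $C$ do not depend on $v\in X$, and $\lambda^kL=L$, $\lambda^kC=C$. Every path from $s$ to $f$ has its value in $\val(\pi_0)+L$. One can decide whether
\begin{equation}
\label{eq:coset}
y\in\val(\pi_0)+L.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed path at $v$, and let $\alpha$ and $\beta$ be paths from $u$ to $v$ and back. Then $N_u$ contains the progression
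$$\val(\alpha\gamma^m\beta)=\val(\alpha\beta)+m\val(\gamma),\qquad m\ge0.$$
Taking a difference, we see that $\val(\gamma)$ lies in the group generated by $N_u$. Dividing by $m$ and passing to the limit, as in \cite{R1}, we see that it lies in the closed cone spanned by $N_u$. This proves independence of $v$. Invariance follows by applying the shift by $k$. To get the claim about paths from $s$ to $f$, close them all up by one path from $f$ to $s$.

Let $M$ be the monoid of labels of closed paths at $p_0$ in $\Gamma$, and let $H$ be the group generated by $M$. For each $p$ choose the label $g_p$ of a path from $p_0$ to $p$, with $g_{p_0}=1$. Then $H$ is generated by the finitely many elements $g_p(b_e,h_e)g_q^{-1}$, where $e:p\to q$ is an edge.

The elements of $M$ have heights in $k\Z$, so they normalize $L$. For each $g\in M$ there is $g'\in M$ with $gg'\in M\cap I=N_s\subseteq L$. Therefore $LM$ is a group, and so $H=LM$ and $H\cap I=L$. Now \eqref{eq:coset} can be tested by Lemma \ref{le:malcev}.
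\end{proof}

If \eqref{eq:coset} fails, there is no solution. We assume that it holds.

\begin{definition}
A real embedding $\sigma$ of $K$, regarded as a linear form on $K_\R$, is {\it definite} if $\sigma$ or $-\sigma$ is nonnegative on $C$.
\end{definition}

\begin{lemma}
\label{le:cone}
Suppose that $L\ne0$. Then $L$ is a lattice in $K_\R$. If no real embedding is definite, then $C=K_\R$. If exactly one real embedding $\sigma$ is definite, then $C$ is a half-space bounded by $\ker\sigma$.
\end{lemma}

\begin{proof}
The rational span of $L$ is a nonzero vector space over $\Q(\lambda^k)=K$, so $L$ is a lattice. Hence the cone $C^*$ of linear forms that are nonnegative on $C$ contains no line.

The operator $S$ given by $(SF)(x)=F(\lambda^kx)$ satisfies $SC^*=C^*$. It is diagonalizable over $\mathbb{C}$, with eigenvalues $\tau(\lambda^k)$. The space of linear forms is the direct sum of the lines $\R\sigma$, for real $\sigma$, and an invariant subspace $W$ on which $S$ has no real eigenvalue. We have $C^*\cap W=0$. Otherwise Brouwer's theorem, applied to the set of rays of this cone, would give an eigenvector in $W$.

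Let $F\in C^*$ have a nonzero $\sigma$-component. By (b), the forms $S^nF/\|S^nF\|$ tend to a nonzero multiple of $\sigma$, either as $n\to+\infty$ or as $n\to-\infty$. So $\sigma$ is definite. If no embedding is definite, we conclude that $C^*\subseteq W$, and thus $C^*=0$.

If only $\sigma$ is definite, then $C^*\subseteq\R\sigma\oplus W$. Suppose that $F\in C^*$ has a nonzero $W$-component, and let $n$ tend to infinity in the opposite direction. By (b), the forms $S^nF/\|S^nF\|$ accumulate at a nonzero point of $C^*\cap W$, which is impossible. So $C^*$ is a ray in $\R\sigma$. In both cases the claim follows from $C=C^{**}$.
\end{proof}

For the next two lemmas fix a real embedding $\sigma$, and use it to regard $K$ as a subfield of $\R$. We may replace $\lambda$ by $\lambda^{-1}$ if we also change the signs of all heights. So by (b) we can arrange that
\begin{equation}
\label{eq:dominant}
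\lambda>1,\qquad |\tau(\lambda)|<\lambda\quad\text{for all embeddings }\tau\ne\sigma.
\end{equation}

There is a constant $B$ with the following property.
\begin{itemize}
\item[$(*)$] If $u$ and $v$ lie in one component of $\widetilde\Gamma$ and have heights at most $n$, then some path $\pi$ from $u$ to $v$ has $|\val(\pi)|\le B\lambda^n$.
\end{itemize}
Indeed, start at $u$ and repeat $\omega_p^+$ or $\omega_p^-$ until the height is within $k$ of that of $v$. Then finish with a shift of one of finitely many paths. The values of the repetitions form a geometric progression whose largest term is $O(\lambda^n)$.

A {\it potential} is a function $\varphi:Q\to\R$ such that
$$c_\varphi(e):=b_e+\lambda^{h_e}\varphi(q)-\varphi(p)\ge0\quad\text{for every edge }e:p\to q.$$
These are the usual inequalities of discounted dynamic programming (see \cite{Pu}), except that a discount factor may exceed $1$. An edge is {\it $\varphi$-tight} if $c_\varphi(e)=0$, and a path is $\varphi$-tight if all its edges are. Put $\varphi(p,n)=\lambda^n\varphi(p)$. For a path $\pi$ from $u$ to $v$ in $\widetilde\Gamma$, telescoping gives
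\begin{equation}
\label{eq:excess}
\val(\pi)=\varphi(u)-\varphi(v)+c_\varphi(\pi).
\end{equation}
Here the {\it excess} $c_\varphi(\pi)\ge0$ is a sum over the edges of $\pi$, in which a copy of $e$ starting at height $n$ contributes $\lambda^nc_\varphi(e)$.

\begin{lemma}
\label{le:potential}
A potential exists if and only if $\sigma\ge0$ on $C$, and this can be decided. In that case there are a greatest potential $\varphi^+$ and a least potential $\varphi^-$. They take values in $K$ and can be computed. For every vertex $v$, integer $n$ and $\varepsilon>0$, there are
\begin{enumerate}
\item a path from $v$ to a vertex of height at most $n$, of value less than $\varphi^+(v)+\varepsilon$;
\item a path from a vertex of height at most $n$ to $v$, of value less than $-\varphi^-(v)+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a potential exists, then closed paths have nonnegative values by \eqref{eq:excess}. Conversely, let $\sigma\ge0$ on $C$. Every component of $\widetilde\Gamma$ is a shift of $X$, so all closed paths in $\widetilde\Gamma$ have nonnegative values.

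For $m\ge0$, let $D_m(p)$ be the infimum of the values of the paths from $(p,0)$ to vertices of height at most $-m$. Let $U_m(p)$ be the corresponding infimum for paths from such vertices to $(p,0)$. Both are at most $B$ by $(*)$. Both are at least $-B$, since $(*)$ lets us close up any of these paths at a cost of at most $B$. Both are nondecreasing in $m$. So we can put
$$\varphi^+(p)=\lim_m D_m(p),\qquad \varphi^-(p)=-\lim_m U_m(p).$$
Statements 1 and 2 follow by shifting. For an edge $e:p\to q$ and $m\ge1$ we have
$$D_m(p)\le b_e+\lambda^{h_e}D_{m+h_e}(q),\qquad \lambda^{h_e}U_{m+h_e}(q)\le U_m(p)+b_e.$$
Hence $\varphi^+$ and $\varphi^-$ are potentials. For any potential $\varphi$, formula \eqref{eq:excess} gives
$$D_m(p)\ge\varphi(p)-O(\lambda^{-m}),\qquad U_m(p)\ge-\varphi(p)-O(\lambda^{-m}).$$
Therefore $\varphi^-\le\varphi\le\varphi^+$.

The potentials form a polyhedron defined by finitely many inequalities over $K$. Its greatest and least elements are vertices of it. So they lie in $K^Q$, and linear programming over the ordered field $K$ decides whether they exist and finds them.
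\end{proof}

Changing the signs of $y$ and of all $b_e$ gives an equivalent instance and replaces $C$ by $-C$. So Lemma \ref{le:potential} tells us which real embeddings are definite.

\begin{lemma}
\label{le:floor}
Suppose that $\sigma\ge0$ on $C$. Given vertices $u,v$, an element $z\in K$ and an integer $m$, one can decide whether there is a path from $u$ to $v$ of value $z$ that never goes below height $m$.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi^+$. All paths from $u$ to $v$ of value $z$ have the same excess $z-\varphi(u)+\varphi(v)$. So we can compute an integer $n$ such that, on any of these paths, every edge starting at height at least $n$ is tight. We take $n$ larger than $m$ and than the heights of $u$ and $v$.

Consider the finite part of $\widetilde\Gamma$ between the heights $m$ and $n$. Whenever a tight path leads from $(p,n)$ to $(q,n)$ without going below height $n$, add an edge from $(p,n)$ to $(q,n)$ of value $\lambda^n(\varphi(p)-\varphi(q))$. Lemma \ref{le:counter} finds these pairs. By \eqref{eq:excess}, the new edge has the same value as each path that it stands for. Since $\sigma$ is injective on $K$, this is an equality of vectors in $\Q^d$.

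The required path exists if and only if the resulting finite graph has a path from $u$ to $v$ of value $z$. Lemma \ref{le:parikh} decides this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We keep the notation and assumptions above, including \eqref{eq:coset}. There are three cases.

\medskip\noindent
{\it Case 1: no real embedding is definite.} Then $N_s=L$. This is clear if $L=0$, and otherwise it follows from Lemmas \ref{le:cone} and \ref{le:lattice}. A closed path at $s$ of value $y-\val(\pi_0)$, followed by $\pi_0$, is a solution.

\medskip\noindent
{\it Case 2: two real embeddings are definite.} One sends $\lambda$ to a number greater than $1$, and the other to a number less than $1$. So their normalizations \eqref{eq:dominant} measure height in opposite directions.

Apply the construction in the proof of Lemma \ref{le:floor} to each embedding, changing the signs of the values if necessary. We obtain heights $n_-<\min(0,h)$ and $n_+>\max(0,h)$. In any solution, the excursions above $n_+$ are tight for the first embedding, and those below $n_-$ are tight for the second. Replace both kinds by single edges. This leaves a finite graph, and Lemma \ref{le:parikh} applies.

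\medskip\noindent
{\it Case 3: exactly one real embedding $\sigma$ is definite.} We arrange that \eqref{eq:dominant} holds and that $\sigma\ge0$ on $C$. Compute the threshold
$$T=\varphi^+(s)-\varphi^-(f)\in K,$$
and compare it with $y$.

\smallskip
{\it Suppose that $y>T$.} We claim that a solution exists. If $L=0$, then $\pi_0$ is one. So let $L\ne0$. Then $C=\{x:\sigma(x)\ge0\}$ by Lemma \ref{le:cone}.

Put $\varepsilon=(y-T)/4$, and let $n$ be a negative integer. Lemma \ref{le:potential} gives a path $\alpha$ from $s$ to a vertex $u$ and a path $\beta$ from a vertex $v$ to $f$, where $u$ and $v$ have heights at most $n$ and
$$\val(\alpha)+\val(\beta)<T+2\varepsilon.$$
Both $u$ and $v$ lie in $X$. Join $u$ to $v$ by a path $\zeta$ as in $(*)$. Let $p$ be the vertex of $\Gamma$ under $u$, and consider the paths
$$\pi_j=\alpha\,(\omega_p^-)^j(\omega_p^+)^j\,\zeta\,\beta,\qquad j\ge1.$$
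The part between $\alpha$ and $\beta$ has value $O(\lambda^n)$, with a constant independent of $j$, $u$ and $v$. We fix $n$ so low that this value is less than $\varepsilon$. Then
$$r_j:=y-\val(\pi_j)>\varepsilon\quad\text{for all }j.$$
Also $r_j\in L$, by \eqref{eq:coset} and Lemma \ref{le:invariant}.

There are $a,a'\in K$, independent of $j$, such that $r_j=a+a'\sum_{i=0}^{j-1}\lambda^{-ik}$. Put
$$x_j=\lambda^{jk}r_j=a\lambda^{jk}+a'\sum_{i=1}^{j}\lambda^{ik}\in L.$$
We have $\sigma(x_j)>\varepsilon\lambda^{jk}$. By \eqref{eq:dominant}, $|\tau(x_j)|=o(\lambda^{jk})$ for every other embedding $\tau$. So in $K_\R$ the vectors $x_j$, divided by the real scalars $\sigma(x_j)$, tend to the vector on which $\sigma$ equals $1$ and all other embeddings vanish. This is an interior point of $C$.

By Lemma \ref{le:lattice}, $x_j\in N_u$ for large $j$. Take a closed path at $u$ of value $x_j$, and shift it by $-jk$. The result has value $r_j$ and is based at a vertex of $\pi_j$. Inserting it into $\pi_j$ gives a solution.

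\smallskip
{\it Suppose that $y<T$.} Let $\pi$ be a solution, and let $v$ be a vertex on it, of height $m$. Cut $\pi$ at $v$ into $\pi'$ and $\pi''$. Apply \eqref{eq:excess} to $\pi'$ with $\varphi^+$ and to $\pi''$ with $\varphi^-$. With $B'=\max_p(\varphi^+(p)-\varphi^-(p))$, we get
\begin{equation}
\label{eq:split}
0\le c_{\varphi^+}(\pi')+c_{\varphi^-}(\pi'')=y-T+\varphi^+(v)-\varphi^-(v)\le y-T+B'\lambda^m.
\end{equation}
Thus $B'\lambda^m\ge T-y>0$. If $B'=0$, there is no solution. Otherwise we have a computable lower bound for $m$, and Lemma \ref{le:floor} applies.

\smallskip
{\it Suppose that $y=T$.} Now the depth of a solution need not be bounded. Choose an integer $l\ge0$ such that $\lambda^lc>B'$ for each nonzero number $c$ among the $c_{\varphi^+}(e)$ and $c_{\varphi^-}(e)$. Lemma \ref{le:floor} decides whether there is a solution that never goes below height $\min(0,h)-l$.

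Let $\pi$ be any other solution. Cut it into $\pi'$ and $\pi''$ at a lowest vertex, of height $m$, and put $n=m+l<\min(0,h)$. Formula \eqref{eq:split} still holds. It shows that the edges starting at height at least $n$ are $\varphi^+$-tight on $\pi'$ and $\varphi^-$-tight on $\pi''$.

Heights change by at most $1$ along an edge. So the first vertex $(p,n)$ of $\pi$ at height $n$ lies on $\pi'$, and the last such vertex $(q,n)$ lies on $\pi''$. These vertices cut $\pi$ into three paths:
\begin{enumerate}
\item[(i)] a $\varphi^+$-tight path from $s$ to $(p,n)$;
\item[(ii)] a path from $(p,n)$ to $(q,n)$ of value $\lambda^n(\varphi^+(p)-\varphi^-(q))$ that never goes below height $n-l$;
\item[(iii)] a $\varphi^-$-tight path from $(q,n)$ to $f$.
\end{enumerate}
The value in (ii) is obtained from \eqref{eq:excess} and $\val(\pi)=T$. Conversely, for any $p,q\in Q$ and any $n\in\Z$, three such paths form a path of value $T$.

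By shifting, the existence of a path (ii) depends only on $p$ and $q$. Lemma \ref{le:floor} decides it. For given $p$ and $q$, the integers $n$ for which (i) exists form a computable semilinear set, and so do those for which (iii) exists. By Lemma \ref{le:parikh} we can test whether these two sets meet. There are finitely many pairs $(p,q)$, so the algorithm is complete.
\end{proof}

\section{Polycyclic groups of small Hirsch length}
\label{se:sol}

For the nilpotent case we rely on the following result.

\begin{theorem}[Bodart \cite{B}]
\label{th:bodart}
The rational subset membership problem for the Heisenberg group $UT_3(\Z)$ is decidable.
\end{theorem}

\begin{theorem}
\label{th:sol}
Let $G$ be a virtually polycyclic group of Hirsch length at most $3$. Then the submonoid membership problem for $G$ is decidable. In particular, it is decidable for the fundamental group of every closed $3$-manifold with Sol geometry.
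\end{theorem}

\begin{proof}
If $G$ is virtually abelian, use Lemmas \ref{le:index} and \ref{le:parikh}. Otherwise the Hirsch length is $3$, and $G$ has a subgroup $P\rtimes\Z$ of finite index, where $P$ is $\Z^2$ or the Klein bottle group. Since $P$ has a characteristic subgroup $\Z^2$ of finite index, $G$ has a subgroup $\Z^2\rtimes_A\Z$ of finite index.

If $A$ is not hyperbolic, then some power of $A$ is unipotent, and $G$ contains $UT_3(\Z)$ with finite index. Theorem \ref{th:bodart} and Lemma \ref{le:index} apply. If $A$ is hyperbolic, then each $A^n$ with $n\ge1$ has two irrational real eigenvalues of different moduli. So Theorem \ref{th:main} applies. The groups of closed Sol manifolds belong to this last case.
\end{proof}

Theorem \ref{th:main} has other instances. Let $A\in GL_3(\Z)$ be hyperbolic with a non-real eigenvalue. No positive power of $A$ has an eigenvalue $\pm1$, which gives (a). The two non-real eigenvalues have equal moduli, and the real one lies on the other side of the unit circle, which gives (b).

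Next, let $A$ be the companion matrix of a Salem number $\lambda$. The characteristic polynomial of $A^n$ is a power of an irreducible polynomial and has the simple root $\lambda^n$, which gives (a). The only real eigenvalues are $\lambda^{\pm1}$, and all others have modulus $1$, which gives (b).

\section{Reducible hyperbolic matrices}
\label{se:undec}

We now show that conditions (a) and (b) cannot be replaced by hyperbolicity. The reason is that different blocks of $A$ can expand at different rates.

A {\it queue machine} has finitely many states, one of them initial, and an alphabet $\{1,\dots,m\}$. In each step it removes the first letter of its queue. Depending on that letter and the current state, it appends a word to the queue and changes state. Such a machine can simulate a tag system and erase the queue when the system halts. So we have the following.

\begin{theorem}[Minsky \cite{Min}]
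\label{th:minsky}
There is a queue machine for which it is undecidable whether the queue, initially a given nonempty word $w$, ever becomes empty.
\end{theorem}

Fix this machine, and let $\nu\ge2$ bound the lengths of the appended words. Add a new letter $0$, and pad each appended word with zeros to length $\nu$. On reading $0$, let the machine keep its state and append $0^\nu$. Let $\Delta$ be the state graph of the padded machine. Each edge carries an input letter $x$ and an output word $y$ of length $\nu$.

Put $\lambda=(3+\sqrt5)/2$ and $R=\Z[\lambda]\cong\Z^2$. Fix an integer $m'\ge m$ that is at least twice the number of states, and a power $\Lambda=\lambda^\ell>m'+1$. By looking at the leading term we see that, for integers $c_j$ with $|c_j|\le m'$,
\begin{equation}
\label{eq:digits}
\sum_j c_j\Lambda^j=0\quad\text{implies that all }c_j=0.
\end{equation}

For a word $z=z_0z_1\cdots$ put $[z]=\sum z_i\Lambda^i$. Given $w$, attach to each edge of $\Delta$ the elements $u=x$ and $v=\Lambda^{|w|}[y]$ of $R$. Call a path $e_0\cdots e_{H-1}$ from the initial state {\it balanced} if
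\begin{equation}
\label{eq:balanced}
\sum_{j<H}u_j\Lambda^j=[w]+\sum_{j<H}v_j\Lambda^{\nu j}.
\end{equation}

\begin{lemma}
\label{le:queue}
A balanced path exists if and only if the original machine empties its queue on input $w$. In that case there are balanced paths of all large lengths $H$, for which both sums in \eqref{eq:balanced} are independent of $H$.
\end{lemma}

\begin{proof}
Let $z$ be the infinite word that consists of $w$ followed by all outputs of the padded machine. In step $j$ this machine reads $z_j$. The original machine empties its queue if and only if $z$ has finitely many nonzero letters. In that case the first $H$ steps form a balanced path for every large $H$, since both sides of \eqref{eq:balanced} equal $[z]$.

Conversely, take a balanced path, with inputs $x_j$ and outputs $y_j$. By \eqref{eq:digits},
$$x_0\cdots x_{H-1}000\cdots=w\,y_0\cdots y_{H-1}000\cdots.$$
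For $j<H$, the letter in position $j$ on the right belongs to $w$ or to some $y_i$ with $i<j$. By induction on $j$, the path is therefore the true computation on $w$. After $H$ steps its queue contains only zeros.
\end{proof}

For nonzero integers $s_1,\dots,s_r$, let
$$G(s_1,\dots,s_r)=R^r\rtimes\langle t\rangle,$$
where $t$ multiplies the $i$-th coordinate by $\lambda^{s_i}$. This is a group $\Z^{2r}\rtimes_A\Z$ with $A\in SL_{2r}(\Z)$ hyperbolic. We write $(b_1,\dots,b_r;h)$ for $(b_1,\dots,b_r)t^{\ell h}$, and now call $h$ the height. In a product, a factor {\it stands at height $n$} if the heights of the preceding factors add up to $n$. It then contributes $\Lambda^{s_in}b_i$ to the $i$-th coordinate.

\begin{theorem}
\label{th:rat}
There is a hyperbolic matrix $A\in SL_4(\Z)$ such that the rational subset membership problem for $\Z^4\rtimes_A\Z$ is undecidable.
\end{theorem}

\begin{proof}
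We work in $G(1,\nu)$. Label the edges of $\Delta$ by $(u,v;1)$, and let $P$ be the set of labels of paths from the initial state. The subgroup $D=\{(x,x;0):x\in R\}$ is finitely generated. So $DP\{t^{-\ell}\}^*$ is a rational set, and an automaton for it can be computed from $w$. This set contains $([w],0;0)$ if and only if a balanced path exists. Now apply Lemma \ref{le:queue} and Theorem \ref{th:minsky}.
\end{proof}

In a submonoid the generators may be used in any order. We add coordinates that force the intended order. As in many reductions for counter systems, some of them work by making every deviation produce an error of the same sign.

\begin{lemma}
\label{le:control}
Consider the maps $\alpha(z)=z/\Lambda$, $\gamma(z)=z+1$ and $\beta(z)=\Lambda z+\Lambda-1$ of $\R$. A composition of these maps equals $\gamma$ if and only if it has the form $\alpha^H\gamma\beta^H$ with $H\ge0$.
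\end{lemma}

\begin{proof}
Since $\beta=\gamma^{-1}\alpha^{-1}\gamma$, we have $\alpha^H\gamma\beta^H=\gamma$. For the converse, follow the point $-1$, which must be sent to $0$. It is fixed by $\beta$. All three maps preserve $(0,\infty)$, so the point must never become positive.

The interval $[-1/\Lambda,0)$ is preserved by $\alpha$, and $\beta$ and $\gamma$ send it into $(0,\infty)$, because $\Lambda>2$. So the point must never enter this interval either. Hence the first map other than $\beta$ to be applied is $\gamma$. It sends the point to $0$, and after that only $\alpha$ can be applied. Comparing slopes shows that $\alpha$ and $\beta$ occur equally often.
\end{proof}

\begin{theorem}
\label{th:undec}
There is a hyperbolic matrix $A\in SL_{16}(\Z)$ such that the submonoid membership problem for $\Z^{16}\rtimes_A\Z$ is undecidable.
\end{theorem}

\begin{proof}
We work in $G(1,\nu,1,\nu,1-\nu,-\nu,1,-1)$.

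Form a graph $\Delta'$ from two copies of $\Delta$. For each edge $p\to q$ of $\Delta$, add a {\it marked} edge with the same $u$ and $v$, from $p$ in the first copy to $q$ in the second. Number the vertices of $\Delta'$ by distinct integers in $[0,m']$, giving the number $0$ to the initial state of the first copy. Let $M$ be the monoid generated by the following elements:
$$
\begin{array}{lll}
\text{up:}&(u,v,0,\mu,0,\mu,p-\Lambda q,0;1)&\text{for each edge }p\to q\text{ of }\Delta',\\
\text{turn:}&(0,0,1,0,0,0,p,1;0)&\text{for each }p\text{ in the second copy},\\
\text{down:}&(0,0,0,0,0,0,0,\Lambda-1;-1),&\\
\text{first loops:}&(x,x,-\theta,-\theta,0,0,0,0;0)&\text{for }x\in\{0,\pm1,\pm\lambda\},\\
\text{second loops:}&(0,0,0,0,-\theta,-\theta,0,0;0).&
\end{array}
$$
Here $\theta$ runs over $\{1,\lambda-1\}$, and $\mu$ is $1$ for a marked edge and $0$ otherwise. We claim that
$$g=([w],0,0,0,-1,0,0,1;0)$$
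lies in $M$ if and only if a balanced path exists. By Lemma \ref{le:queue} and Theorem \ref{th:minsky}, this proves the theorem.

Suppose that $g$ is a product of generators. The eighth coordinate and the height define an action of the group on $\R$ by the maps $z\mapsto\Lambda^{-h}z+b_8$. The up, turn and down generators act as $\alpha$, $\gamma$ and $\beta$, the loops act trivially, and $g$ acts as $\gamma$. By Lemma \ref{le:control}, the factors other than loops are $H$ up generators, one turn and $H$ down generators, in this order. In particular, all loops stand at heights in $[0,H]$.

Let the up generators come from the edges $p_j\to q_j$, and the turn from the vertex $p$. The seventh coordinate gives
$$\sum_{j<H}(p_j-\Lambda q_j)\Lambda^j+p\Lambda^H=0.$$
By \eqref{eq:digits}, these edges form a path from $0$ to $p$. So exactly one of them is marked. Let it stand at height $n$.

Let the second loops have parameters $\theta_i$ and stand at heights $h_i$. The fifth and sixth coordinates give
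$$\sum_i\theta_i\Lambda^{(1-\nu)h_i}=1,\qquad \sum_i\theta_i\Lambda^{-\nu h_i}=\Lambda^{-\nu n}.$$
Since $\theta_i>0$ and $h_i\le H$, the second sum is at least $\Lambda^{-H}$ times the first. Hence $\nu n\le H$.

Now let $\theta_i$ and $h_i$ refer to the first loops. The third and fourth coordinates give
$$\sum_i\theta_i(\Lambda^{\nu h_i}-\Lambda^{h_i})=\Lambda^{\nu n}-\Lambda^H\le0.$$
Every term on the left is nonnegative, and it vanishes only if $h_i=0$. So all first loops stand at height $0$. They therefore contribute the same element of $R$ to the first two coordinates. Subtracting these two coordinates gives \eqref{eq:balanced} for the image of our path in $\Delta$.

Conversely, suppose that a balanced path exists. By Lemma \ref{le:queue}, for all large $n$ there is one of length $H=\nu n$, and $Y=\sum v_j\Lambda^{\nu j}$ does not depend on $n$. Lift this path to $\Delta'$, starting at $0$, so that the edge at height $n$ is marked. Take the corresponding up generators, the turn, and $H$ down generators.

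It remains to insert the loops. We have
$$\lambda\cdot1=1+(\lambda-1),\qquad \lambda(\lambda-1)=1+2(\lambda-1).$$
So each power $\lambda^j$ with $j\ge0$ is a sum of terms equal to $1$ or $\lambda-1$. It has at least $\lambda^j/2$ terms, since both numbers are less than $2$.

At height $H$, insert second loops whose parameters $\theta$ add up to $\Lambda^{(\nu-1)H}$. At height $0$, insert first loops whose parameters $\theta$ add up to $\Lambda^H$. For large $n$ there are so many first loops that we can make their parameters $x$ add up to $-Y$. The product then equals $g$ in every coordinate.
\end{proof}

\end{document}
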